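\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\vol{\operatorname{vol}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Rrad{R_{\mathrm{rad}}}
\newcommand\Rdiam{R_{\mathrm{diam}}}
\newcommand\Rvol{R_{\mathrm{vol}}}

\title{On Sharp Trade-offs in Colorful Helly and Steinitz Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantitative theorems of Helly and Steinitz say that a few members of a family of convex sets, or a few vertices of a polytope, determine its volume radius, diameter or inradius up to a loss depending on the dimension $d$. We determine how the loss decreases with the number $m$ of members that may be kept. For all three quantities it equals $(1+o(1))(1-(d/m)^{2/d})^{-1/2}$ as $m/d\to\infty$, uniformly in $d$. For subexponential $m$ this is $(1+o(1))\sqrt{d/(2\ln(m/d))}$. The upper bounds hold in colorful form, where one member must be taken from each of $m$ different families. In particular, $O(d)$ colors give the optimal order $\sqrt d$. The main tool is a colorful selection theorem, free of logarithmic factors, that is governed by the complexity measure $\mu$ from the theory of coresets for logistic regression.
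\end{abstract}

\section{Introduction}

Many results in convexity replace a large system of constraints by a small subsystem. Helly's theorem does this for emptiness of an intersection, and Steinitz's theorem does it for membership in the interior of a convex hull. \citet{BKP} made both quantitative. If the convex hull of a set in $\R^d$ contains the unit ball, then the hull of $2d$ of its points contains a concentric ball whose radius depends only on $d$. If a finite family of convex sets has an intersection of small diameter or volume, then so do $2d$ of its members.

Two questions grew out of this work. The first is the \emph{trade-off}: how small can the loss be made if $m$ members may be kept? It was studied for Steinitz's theorem by \citet{KMY} and for Helly's theorem by \citet{DLRS} and \citet{FGM}. The second is the \emph{colorful} problem, where the $m$ members must come from $m$ different families, each of which satisfies the hypothesis. Section~\ref{sec:prelim} gives formal definitions.

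\textbf{Our Contribution}
We answer both questions up to a factor $1+o(1)$ whenever $m/d\to\infty$, and up to a constant factor whenever $m/d$ exceeds an absolute constant. The answer is the reciprocal of
\[
r(d,m)=\sqrt{1-(d/m)^{2/d}} .
\]

$\bullet$ We begin with the lower bound. The Euclidean ball forces a loss of $(1-o(1))/r(d,m)$ in all three problems, even with a single color. This is an argument of \citet{Gluskin} with the leading constant tracked.

$\bullet$ Our main technical result is a selection theorem. \citet{MSSW} showed that a one-sided loss can be compressed when the ratio $\mu$ between the positive and the negative mass of every query is bounded. We apply this idea query by query to systems of linear inequalities in $\R^D$. We prove that $O(\mu D)$ inequalities, one of each color, exclude every query whose ratio is at most $\mu$. Both the linear dependence on $\mu$ and the absence of a factor $\log D$ are needed for the sharp trade-off.

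$\bullet$ We then prove the matching colorful upper bounds. For radius and diameter they follow from the selection theorem, since a far-away point has a small ratio with respect to the halfspaces containing the unit ball. For volume we use the same scheme of sensitivities and prices with a simpler potential.

Our results need $m\ge Ad$ for a large constant $A$. They do not settle the conjecture of \citet{BKP} that a loss of order $\sqrt d$ in radius and diameter is possible with exactly $2d$ members.

\textbf{Related Work}
For $m=2d$, polynomial losses are due to \citet{Naszodi} for the volume radius, to \citet{AAK} for the diameter and to \citet{IN24} for the radius. The last two are of order $d^2$. For larger $m$, the bounds of \citet{KMY} apply when $m$ is at least exponential in $d$. \citet{Brazitikos} obtained a diameter loss of order $d^{3/2}$ with $O(d)$ sets, and \citet{FGM} gave bounds that improve with $m$. \citet{DS} reached the order $\sqrt d$ for the diameter with $O(d^2)$ sets. Recently \citet{Friedland} determined the order in $d$ of the volume loss for linearly many sets of a single family, by a variational selection method. For radius and diameter one can also apply Carath\'eodory's theorem to each point of a covering of the sphere. This wastes a factor of about $d$ in $m$. It gives nothing below $d^2$ and attains the right constant only for superpolynomial $m$.

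Colorful versions were proved by \citet{DLRS} and \citet{DFN}. The optimal number $2d$ of colors was reached by \citet{IN26} for the diameter and by \citet{Ivanov} for the volume. These works minimize the number of colors and do not give the optimal loss. We know of no earlier colorful bound of order $\sqrt d$ with $O(d)$ colors, and of no earlier determination of the leading constant for polynomial $m$, even with one color.

On the technical side, the coresets of \citet{MSSW} were reduced to size $\tilde O(\mu d)$ by \citet{MO}. They are built by sampling, carry logarithmic factors and do not respect colors. \citet{RR} removed the logarithm from $\ell_1$ sparsification by studying the volume of a Minkowski difference of zonotopes. Our potential combines that idea with the Cram\'er transform, which also underlies the entropic barrier of \citet{BE}. Discarding constraints of small sensitivity is familiar from the cutting plane method of \citet{Vaidya}.

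The proofs are collected in Appendix~\ref{app:proofs}.

\section{Preliminaries and Problem Setting}
\label{sec:prelim}

Throughout, $d\ge2$ and $B$ is the Euclidean unit ball of $\R^d$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. A convex body is a compact convex set with nonempty interior. The support function of $M$ is $h_M$, and $L\ominus M=\{z: z+M\subseteq L\}$. A \emph{rainbow choice} from $m$ classes takes one element of each class. A finite family of closed convex sets is \emph{admissible} if its intersection is a convex body.

\begin{definition}[Losses]
Let $\Rrad(d,m)$, $\Rdiam(d,m)$ and $\Rvol(d,m)$ be the infima of the numbers $R$ with the following respective properties.
\begin{enumerate}
\item If each of $Q_1,\dots,Q_m\subseteq\R^d$ has a convex hull containing $B$, then some rainbow choice has a convex hull containing $B/R$.
\item If each of $m$ admissible families has an intersection of diameter at most $1$, then some rainbow choice has an intersection of diameter at most $R$.
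\item If each of $m$ admissible families has an intersection of volume at most $1$, then some rainbow choice has an intersection of volume at most $R^d$.
\end{enumerate}
\end{definition}
The uncolored problems are the special cases in which all $m$ classes coincide.

\textbf{$\mu$-Complex Queries}
We regard a vector $x\in\R^D$ as the inequality $\ip{x}{y}\ge0$ on queries $y\in\R^D$. A weighted system of inequalities is a random vector $u$.

\begin{definition}
If $\E\ip{u}{y}_->0$, the complexity of the query $y$ is
$\mu_u(y)=\E\ip{u}{y}_+/\E\ip{u}{y}_-$.
\end{definition}
The measure of \citet{MSSW} is the supremum of this ratio over all queries. In our applications the supremum is infinite, and the ratio separates near points from far points. Let $U$ be uniform in $B$, let $u=(-U,1)$ and let $y=(\theta,1)$. Then $\ip{u}{y}=1-\ip{U}{\theta}$, and for $1\ll\|\theta\|\ll\sqrt d$ the logarithm of the ratio is about $d/(2\|\theta\|^2)$. Setting the ratio equal to $m/d$ predicts the trade-off.

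\textbf{Classical Tools}
We use the following facts.
\begin{itemize}
\item[(F1)] Under a log-concave probability measure, every affine function $X$ satisfies $(\E X^4)^{1/4}\le C\,\E|X|$ for an absolute constant $C$ \citep{Borell}.
\item[(F2)] A halfspace whose boundary passes through the centroid of a convex body contains at least a $1/e$ fraction of its volume \citep{Grunbaum}.
\item[(F3)] The standard Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures \citep{Sidak}.
\item[(F4)] If $M\subseteq\R^d\times\R$ is compact and convex and $v\in\R^d$, then the volume of $\{z-\tau hv:(z,h)\in M\}$ is a convex function of $\tau$ \citep{RS}.
\item[(F5)] Let $K_\tau=\{z:\ip{n}{z}\le b_n+\tau c_n\text{ for all }n\in\mathcal N\}$ for a finite set $\mathcal N$ of unit vectors. If $K_0$ is a convex body and $f$ is continuous, then the derivative of $\int_{K_\tau}f$ at $\tau=0$ is $\sum_n c_n\int_{F_n}f$. The sum is over the facets $F_n$ of $K_0$. This is the usual first variation formula, cf.\ \citet{Schneider}.
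\end{itemize}

\section{Lower Bounds}
\label{sec:lower}

One example serves for all three problems: the halfspaces tangent to $B$. Any $m$ of them leave a large body uncut.

\begin{lemma}\label{lem:slabs}
For every $\eps\in(0,1/4]$ there is an $A$ such that the following holds for all $d$ and all $m\ge Ad$. For any unit vectors $a_1,\dots,a_m$, the set $P=\{\theta:|\ip{a_j}{\theta}|\le1\text{ for all }j\}$ satisfies
\[
\vol(P)\ge\big((1-\eps)^2/r(d,m)\big)^d\vol(B).
\]
\end{lemma}

\begin{theorem}\label{thm:lower}
For $\eps$, $d$ and $m$ as in Lemma~\ref{lem:slabs}, each of $\Rrad$, $\Rdiam$ and $\Rvol$ is at least $(1-\eps)^2/r(d,m)$. This holds even if all classes are required to coincide.
\end{theorem}

\section{Selection via Sensitivities}
\label{sec:selection}

The goal of the first half of this section is the following result.

\begin{theorem}\label{thm:selection}
There is an absolute constant $C_0\ge1$ with the following property. Let $u$ be a finitely supported random vector in $\R^D$ and let $m\ge C_0D$. Let $X_1,\dots,X_m\subseteq\R^D$ be nonempty sets, and suppose that every value of $u$ is a nonnegative combination of points of $X_j$, for each $j$. Then there are $x_j\in X_j$ such that every $y$ with $\ip{x_j}{y}\ge0$ for all $j$ satisfies
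\[
\E\ip{u}{y}_-\le\frac{C_0D}{m}\,\big(\E\ip{u}{y}\big)_+ .
\]
In particular, every query with $\mu_u(y)<m/(C_0D)$ violates a selected inequality.
\end{theorem}

Let $\bar u=\E u$, and let $T$ be the zonotope with $h_T(y)=\E\ip{u}{y}_+$. It contains $0$, and we may assume $T\ne\{0\}$. We will fit $T+\alpha\bar u$, for a small $\alpha\ge0$, into the cone spanned by the selected vectors. The volume of a Minkowski difference, as used by \citet{RR}, shows that \emph{some} translate fits. For symmetric bodies this is enough. Here the position of the translate matters, so we measure the room around a prescribed point.

\begin{definition}
Let $I_\xi(K)=\int_Ke^{\ip{\xi}{z}}\,dz$. For a compact convex set $K\subseteq\R^D$ and a point $p$, put
\[
H(K,p)=\inf_{\xi\in\R^D}\big(\ln I_\xi(K)-\ip{\xi}{p}\big).
\]
\end{definition}
The function $H$ is monotone in $K$, and it is finite exactly when $p$ is interior to $K$. In that case the infimum is attained. At the minimizer $\xi$, the probability density on $K$ proportional to $e^{\ip{\xi}{z}}$ has mean $p$. The next lemma lets us keep $\xi$ fixed while $K$ changes slightly.

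\begin{lemma}\label{lem:stable}
There are absolute constants $a_0,C_1>0$ with the following property. Let $\xi$ attain $H(K,p)$, and let $K'$ be compact and convex. Suppose that a convex body $M\supseteq K\cup K'$ satisfies $\min\{I_\xi(K),I_\xi(K')\}\ge(1-a)I_\xi(M)$ for some $a\le a_0$. Then
\[
H(K',p)\ge H(K,p)+\ln\frac{I_\xi(K')}{I_\xi(K)}-C_1a^{3/2}.
\]
\end{lemma}

\textbf{The Potential}
We first turn each color into a random vector. There are finitely many points $x^1,\dots,x^N\in X_j$ such that each value of $u$ can be written as $\sum_kc_k(u)x^k$ with $c_k(u)\ge0$. Let $G_j=Nc_k(u)x^k$, where $k$ is uniform and independent of $u$. Then $\E[G_j\mid u]=u$, so
\begin{equation}\label{eq:cloud}
\E G_j=\bar u\qquad\text{and}\qquad \E\ip{G_j}{y}_+\ge h_T(y)\quad\text{for all }y .
\end{equation}
Put $\lambda=64D/m$. We choose $C_0\ge7680$ so large that $m\ge C_0D$ implies
\begin{equation}\label{eq:small}
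\lambda\le1/20,\qquad 35\lambda\le a_0,\qquad C_1(35\lambda)^{3/2}\le\lambda/4 .
\end{equation}
Fix $\delta>0$, which will tend to zero at the end, and let $\Gamma=[-\delta,\delta]^D$.

\begin{definition}
A \emph{configuration} consists of a set $S\subseteq\{1,\dots,m\}$ of colors, a value $g_j$ of $G_j$ and a weight $w_j\ge0$ for each $j\in S$, and numbers $\rho>0$ and $\beta\ge0$. It determines
\[
L=\Gamma+\sum_{j\in S}w_j[\lambda g_j,g_j],\qquad K=L\ominus\rho T,\qquad p=\beta\bar u .
\]
Its potential is
\[
\Phi=H(K,p)+D\ln\rho-\beta-\lambda\sum_{j\in S}(1+w_j).
\]
\end{definition}
Each color in use pays a fixed price $\lambda$. The segments start at $\lambda g_j$ instead of $0$, which will control the vectors pointing against the tilt $\xi$.

Suppose that $p$ is interior to $K$ and that $\xi$ attains $H(K,p)$. For a nonempty compact convex set $M$ define
\[
\pi(M)=\frac1{I_\xi(K)}\int_{\partial K}h_M(n_z)\,e^{\ip{\xi}{z}}\,dz ,
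\]
where $n_z$ is the outer unit normal and the integral is over the surface measure. The functional $\pi$ is monotone, positively homogeneous and additive under Minkowski sums. The divergence theorem gives the two equalities below, and the inequality follows from the first by monotonicity:
\begin{equation}\label{eq:div}
\pi(\{v\})=\ip{\xi}{v},\qquad \pi(K)=D+\ip{\xi}{p},\qquad \pi(M)\ge h_M(\xi).
\end{equation}

\begin{lemma}\label{lem:optimum}
The potential attains a finite maximum. At a maximizer, $p$ is interior to $K$, and
\[
\pi([\lambda g_j,g_j])=\lambda\ \ (j\in S),\qquad \rho\,\pi(T)=D,\qquad \ip{\xi}{\bar u}\ge-1,\qquad \ip{\xi}{p}=-\beta .
\]
\end{lemma}

From now on we fix a maximizer. The quantity $\pi([0,w_jg_j])$ plays the role of the sensitivity of color $j$, since it controls how much of $K$ is lost when that color is deleted. The total sensitivity is linear in the dimension.

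\begin{lemma}\label{lem:total}
For $j\in S$ let $s_j=2\lambda w_j(1+\ip{\xi}{g_j}_-)$. Then $\pi([0,w_jg_j])\le s_j$, and $\sum_{j\in S}s_j\le8D$. Moreover $\beta\le2D$.
\end{lemma}

If all colors were in use, one of them would be worth less than its price. On the other hand, no vector of an unused color is worth adding, and averaging over that color bounds $\pi(T)$.

\begin{lemma}\label{lem:unused}
Some color does not belong to $S$.
\end{lemma}

\begin{lemma}\label{lem:fresh}
We have $\pi(T)\le60\lambda$.
\end{lemma}

Together these lemmas give $\beta/\rho\le120\lambda$, from which Theorem~\ref{thm:selection} follows.

\textbf{Radius and Diameter}
For the rest of the section fix $\eps\in(0,1/2]$ and assume
\begin{equation}\label{eq:range}
m/d>(72C_0/\eps^2)^{2/\eps}.
\end{equation}
Put $t=(1-\eps)\,r(d,m)$. The next lemma makes the prediction of Section~\ref{sec:prelim} precise.

\begin{lemma}\label{lem:cap}
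Let $U$ be uniform in $B$, with first coordinate $U_1$. Then $\Pr[U_1\ge t]>3C_0d/m$. Moreover, there is a finitely supported random vector $V\in B$ with $\E V=0$ such that
\[
\E\big(\ip{V}{\theta}-1\big)_+>3C_0d/m\qquad\text{whenever }\|\theta\|\ge1/t .
\]
\end{lemma}

For the radius we apply Theorem~\ref{thm:selection} in dimension $d+1$. For the diameter we apply it to pairs of points, in dimension $2d+1$. This avoids the choice of a center, which would differ from color to color.

\begin{theorem}\label{thm:raddiam}
Under \eqref{eq:range}, both $\Rrad(d,m)$ and $\Rdiam(d,m)$ are at most $1/t$.
\end{theorem}

\textbf{Volume}
Intersections of equal volume may have unrelated shapes, so the colors no longer share a reference vector $u$. We keep the price per color and use the logarithm of the volume as the potential. The sensitivity of a halfspace is now $d$ times the fraction of the volume taken by the cone over its facet.

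\begin{lemma}\label{lem:facet}
Let a convex body be the intersection of a cube and $m\ge8d$ halfspaces. Then one of the halfspaces can be deleted so that the volume grows by a factor of at most $1+d/m$.
\end{lemma}

At an optimum, each halfspace of an unused color cuts off only a small fraction of the current body. For a convex body $P$, a uniform point $Z\in P$ and $\alpha\in(0,1)$, let
\[
W_\alpha(P)=\big\{\E[\psi(Z)Z]:\ 0\le\psi\le1/\alpha,\ \E\psi(Z)=1\big\}.
\]
This is the zonoid trimmed region of \citet{KM}, also known as the Ulam floating body \citep{HSW}. We prove the second part of the following lemma by the shadow system method of \citet{CG}.

\begin{lemma}\label{lem:trim}
Every closed halfspace that misses less than an $\alpha/e$ fraction of $P$ contains $W_\alpha(P)$. Moreover,
$\vol(W_\alpha(P))/\vol(P)\ge\vol(W_\alpha(B))/\vol(B)$.
\end{lemma}

\begin{theorem}\label{thm:volume}
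Under \eqref{eq:range}, $\Rvol(d,m)\le1/t$.
\end{theorem}

Theorems~\ref{thm:lower}, \ref{thm:raddiam} and~\ref{thm:volume} combine into our main result.

\begin{corollary}\label{cor:main}
For every $\eps>0$ there is an $A$ such that for all $d\ge2$ and all $m\ge Ad$,
\[
\frac{1-\eps}{r(d,m)}\ \le\ \Rrad(d,m),\ \Rdiam(d,m),\ \Rvol(d,m)\ \le\ \frac{1+\eps}{r(d,m)} .
\]
The same bounds hold for the uncolored problems.
\end{corollary}

\section{Conclusions}

Once the number of members is a large multiple of the dimension, the quantitative problems for radius, diameter and volume have the same answer. The Euclidean ball is asymptotically the worst instance, and the colorful requirement costs only a factor $1+o(1)$. For radius and diameter, the reason is that $O(\mu D)$ inequalities suffice to exclude all queries of complexity at most $\mu$.

The leading constant for a fixed ratio $m/d$ remains open, as does the conjecture of \citet{BKP} for $m=2d$. Our proofs are existential, and it would be useful to find the selections in polynomial time.

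\begin{thebibliography}{99}
\small
\bibitem[Almendra-Hern\'andez et~al.(2023)]{AAK} V.~H. Almendra-Hern\'andez, G.~Ambrus, and M.~Kendall. Quantitative Helly-type theorems via sparse approximation. \emph{Discrete Comput. Geom.}, 70:1707--1714, 2023.

\bibitem[B\'ar\'any et~al.(1982)]{BKP} I.~B\'ar\'any, M.~Katchalski, and J.~Pach. Quantitative Helly-type theorems. \emph{Proc. Amer. Math. Soc.}, 86:109--114, 1982.

\bibitem[Borell(1974)]{Borell} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12, 1974.

\bibitem[Brazitikos(2017)]{Brazitikos} S.~Brazitikos. Quantitative Helly-type theorem for the diameter of convex sets. \emph{Discrete Comput. Geom.}, 57, 2017.

\bibitem[Bubeck and Eldan(2015)]{BE} S.~Bubeck and R.~Eldan. The entropic barrier: a simple and optimal universal self-concordant barrier. In \emph{COLT}, 2015.

\bibitem[Campi and Gronchi(2002)]{CG} S.~Campi and P.~Gronchi. The $L^p$-Busemann--Petty centroid inequality. \emph{Adv. Math.}, 167, 2002.

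\bibitem[Dam\'asdi et~al.(2021)]{DFN} G.~Dam\'asdi, V.~F\"oldv\'ari, and M.~Nasz\'odi. Colorful Helly-type theorems for the volume of intersections of convex bodies. \emph{J. Combin. Theory Ser. A}, 178, 2021.

\bibitem[De~Loera et~al.(2017)]{DLRS} J.~A. De~Loera, R.~N. La~Haye, D.~Rolnick, and P.~Sober\'on. Quantitative combinatorial geometry for continuous parameters. \emph{Discrete Comput. Geom.}, 57, 2017.

\bibitem[Dillon and Sober\'on(2021)]{DS} T.~Dillon and P.~Sober\'on. A m\'elange of diameter Helly-type theorems. \emph{SIAM J. Discrete Math.}, 35, 2021.

\bibitem[Fernandez~Vidal et~al.(2020)]{FGM} T.~Fernandez~Vidal, D.~Galicer, and M.~Merzbacher. Continuous quantitative Helly-type results. arXiv:2006.09472, 2020.

\bibitem[Friedland(2026)]{Friedland} O.~Friedland. Variational sparsification, functional Helly theorems, and distance to the cube. arXiv:2610.36917, 2026.

\bibitem[Gluskin(1989)]{Gluskin} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR Sb.}, 64, 1989.

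\bibitem[Gr\"unbaum(1960)]{Grunbaum} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.}, 10, 1960.

\bibitem[Huang et~al.(2019)]{HSW} H.~Huang, B.~A. Slomka, and E.~M. Werner. Ulam floating bodies. \emph{J. Lond. Math. Soc.}, 100, 2019.

\bibitem[Ivanov(2026)]{Ivanov} G.~Ivanov. A colorful quantitative Helly theorem for volume. arXiv:2609.25671, 2026.

\bibitem[Ivanov and Nasz\'odi(2024)]{IN24} G.~Ivanov and M.~Nasz\'odi. Quantitative Steinitz theorem: a polynomial bound. \emph{Bull. Lond. Math. Soc.}, 56:796--802, 2024.

\bibitem[Ivanov and Nasz\'odi(2026)]{IN26} G.~Ivanov and M.~Nasz\'odi. Helly numbers for quantitative Helly-type results. 2026.

\bibitem[Kirkpatrick et~al.(1992)]{KMY} D.~Kirkpatrick, B.~Mishra, and C.-K. Yap. Quantitative Steinitz's theorems with applications to multifingered grasping. \emph{Discrete Comput. Geom.}, 7, 1992.

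\bibitem[Koshevoy and Mosler(1997)]{KM} G.~Koshevoy and K.~Mosler. Zonoid trimming for multivariate distributions. \emph{Ann. Statist.}, 25, 1997.

\bibitem[Munteanu and Omlor(2024)]{MO} A.~Munteanu and S.~Omlor. Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. In \emph{ICML}, 2024.

\bibitem[Munteanu et~al.(2018)]{MSSW} A.~Munteanu, C.~Schwiegelshohn, C.~Sohler, and D.~P. Woodruff. On coresets for logistic regression. In \emph{NeurIPS}, 2018.

\bibitem[Nasz\'odi(2016)]{Naszodi} M.~Nasz\'odi. Proof of a conjecture of B\'ar\'any, Katchalski and Pach. \emph{Discrete Comput. Geom.}, 55, 2016.

\bibitem[Reis and Rothvoss(2026)]{RR} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.

\bibitem[Rogers and Shephard(1958)]{RS} C.~A. Rogers and G.~C. Shephard. Some extremal problems for convex bodies. \emph{Mathematika}, 5, 1958.

\bibitem[Schneider(2014)]{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

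\bibitem[\v{S}id\'ak(1967)]{Sidak} Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62, 1967.

\bibitem[Vaidya(1996)]{Vaidya} P.~M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Math. Program.}, 73, 1996.
\end{thebibliography}

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:slabs}]
Write $r=r(d,m)$ and $\ell=\ln(m/d)\ge\ln A$, so that $1-r^2=e^{-2\ell/d}$.

Suppose first that $\ell\le\eps d$. Let $\tau^2=2(1+\eps)\ell$, and let $\gamma$ be the standard Gaussian measure. A symmetric slab of half-width $\tau$ has measure at least $1-e^{-\tau^2/2}$. By (F3), for large $A$,
\[
\gamma(\tau P)\ge\big(1-e^{-(1+\eps)\ell}\big)^m\ge\exp(-2de^{-\eps\ell})>e^{-\eps^2d/4}\ge\gamma\big((1-\eps)\sqrt d\,B\big).
\]
The last step is the Chernoff bound for the lower tail of a $\chi^2$ variable. Among sets of a given volume, the centered ball has the largest Gaussian measure. Hence $\vol(P)\ge((1-\eps)\sqrt d/\tau)^d\vol(B)$. Also $r^2\ge\frac{2\ell}d(1-\frac\ell d)\ge(1-\eps)\frac{2\ell}{d}$. This gives $\tau/\sqrt d\le r/(1-\eps)$, and the claim follows.

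Now suppose that $\ell>\eps d$, and put $s=r/(1-\eps)$. If $s\ge1$, the inclusion $P\supseteq B$ suffices. Otherwise $e^{-2\ell/d}=1-r^2>\eps$, so $d>2\ln A/\ln(1/\eps)$ is as large as we wish. By Bernoulli's inequality,
\[
1-s^2\le1-(1+2\eps)r^2\le(1-r^2)^{1+2\eps}.
\]
A spherical cap has at most the area of the hemisphere erected on its base. Thus each slab misses at most a fraction $(1-s^2)^{(d-1)/2}$ of the sphere of radius $1/s$. For large $d$, the fraction of this sphere outside $P$ is therefore at most
\[
de^{\ell}\exp\big(-\ell(1+2\eps)(1-1/d)\big)\le de^{-\eps\ell}\le de^{-\eps^2d}\le1/2 .
\]
So $\vol(P)\ge\frac12s^{-d}\vol(B)\ge((1-\eps)/s)^d\vol(B)$, again because $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R_0=(1-\eps)^2/r(d,m)$. For the radius, let every class be the unit sphere. If $\conv\{a_1,\dots,a_m\}\supseteq B/R$, then the set $P$ of Lemma~\ref{lem:slabs} lies in $RB$, so $R\ge R_0$.

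For the other two problems, let every class be the same finite family of halfspaces $\{\theta:\ip{a}{\theta}\le1\}$ with $\|a\|=1$, chosen so that their intersection lies in $(1+\eta)B$. The intersection of any $m$ of them contains a set $P$ as in Lemma~\ref{lem:slabs}. It has volume at least $R_0^d\vol(B)$. Being symmetric, it has diameter at least $2R_0$. Rescale and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Take expectations with respect to the log-concave probability measure on $M$ with density proportional to $e^{\ip{\xi}{z}}$. Fix $\zeta\in\R^D$, and put $X=\ip{\zeta}{z-p}$ and $s=\E|X|$. By (F1) and H\"older's inequality, every event $\mathcal E$ of probability at most $a$ satisfies $\E[|X|1_{\mathcal E}]\le\gamma s$, where $\gamma=Ca^{3/4}$. Choose $a_0$ so small that $a\le1/2$ and $128\gamma^2\le1$. In particular $\gamma\le1/6$.

Since $\xi$ attains $H(K,p)$, we have $\E[X1_K]=0$. The complements of $K$ and $K'$ each have probability at most $a$. Hence
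\[
|\E[X1_{K'}]|\le2\gamma s,\qquad \E[|X|1_{K'}]\ge(1-\gamma)s,\qquad \E[X_+1_{K'}]\ge\tfrac12(1-3\gamma)s\ge s/4 .
\]
The inequality $e^x\ge1+x+x_+^2/2$ holds for all real $x$. Together with the Cauchy--Schwarz inequality it gives
\[
\E[e^X1_{K'}]\ge\Pr[K']-2\gamma s+s^2/32\ge\Pr[K']-32\gamma^2\ge(1-64\gamma^2)\Pr[K'] .
\]
In other words,
\[
\ln I_{\xi+\zeta}(K')-\ip{\xi+\zeta}{p}\ge\ln I_\xi(K')-\ip{\xi}{p}+\ln(1-64\gamma^2).
\]
The last term is at least $-128C^2a^{3/2}$. Take the infimum over $\zeta$, and use $H(K,p)=\ln I_\xi(K)-\ip{\xi}{p}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:optimum}]
The potential is finite for $S=\emptyset$, $\beta=0$ and small $\rho$. There are finitely many choices of $S$ and $(g_j)$. Fix one, and let $W=\sum_jw_j$. If $K$ is nonempty, then $\rho=O(1+W)$, because $T\neq\{0\}$. Also $H(K,p)\le\ln\vol(L)\le D\ln(1+W)+O(1)$. Here the constants may depend on the instance. Thus, on every superlevel set of $\Phi$, the variables $w,\beta,\rho$ are bounded and $\rho$ is bounded away from zero.

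The set of triples $(z,w,\rho)$ with $z\in K$ is closed. By Fatou's lemma, each $I_\xi(K)$ is upper semicontinuous in $(w,\rho)$. Hence $\Phi$ is upper semicontinuous, and the maximum is attained. At a maximizer $H(K,p)$ is finite, so $p$ is interior to $K$. All $w_j$ are positive, since otherwise deleting $j$ would gain $\lambda$.

The set $\mathcal N$ of facet normals of the zonotope $L$ is the same for all positive weights, and
\begin{equation}\label{eq:offsets}
K=\{z:\ip{n}{z}\le h_L(n)-\rho h_T(n)\text{ for all }n\in\mathcal N\}.
\end{equation}
Changing $w_j$ or $\rho$ by $\tau$ changes these offsets linearly in $\tau$. So does changing $\beta$, since $H(K,p+\tau\bar u)=H(K-\tau\bar u,p)$. In each case we obtain a family $K_\tau$ as in (F5), and $\ln I_\xi(K_\tau)=\ln I_\xi(K)+\tau\Delta+o(\tau)$. For $w_j$, $\rho$ and $\beta$, respectively, the slope $\Delta$ equals
\[
\pi([\lambda g_j,g_j]),\qquad-\pi(T),\qquad-\ip{\xi}{\bar u}.
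\]
Apply Lemma~\ref{lem:stable}, taking for $M$ the polytope with the larger of the two offsets in each direction. Then $a=O(|\tau|)$, so $H(K_\tau,p)\ge H(K,p)+\tau\Delta+o(\tau)$.

Both signs of $\tau$ are allowed for $w_j$ and $\rho$, so maximality gives the first two identities. Increasing $\beta$ gives $-\ip{\xi}{\bar u}-1\le0$. If $\beta>0$, it may also be decreased, and equality holds. In either case $\ip{\xi}{p}=-\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Write $\kappa_j=\ip{\xi}{g_j}$ and $W=\sum_jw_j$. Since $[\lambda g_j,g_j]=\lambda g_j+(1-\lambda)[0,g_j]$, Lemma~\ref{lem:optimum} gives
\[
\pi([0,g_j])=\frac{\lambda(1-\kappa_j)}{1-\lambda}\le2\lambda(1+(\kappa_j)_-).
\]
This is the first claim.

By \eqref{eq:offsets}, every facet normal $n$ of $K$ satisfies $h_L(n)=h_K(n)+\rho h_T(n)$. Therefore $\pi(L)=\pi(K)+\rho\pi(T)$. By \eqref{eq:div} and Lemma~\ref{lem:optimum}, this reads
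\begin{equation}\label{eq:budget}
\pi(\Gamma)+\lambda W=2D-\beta .
\end{equation}
As $\pi(\Gamma)\ge0$, we get $\beta\le2D$ and $\lambda W\le2D$.

The support function of $[\lambda g_j,g_j]$ at $\xi$ equals $(\kappa_j)_+-\lambda(\kappa_j)_-$. By \eqref{eq:div} it is at most $\lambda$, so $(\kappa_j)_+\le\lambda$. Since $0\in T$, we have $p\in K\subseteq L$. Using \eqref{eq:div} and \eqref{eq:budget},
\[
-\beta=\ip{\xi}{p}\le h_L(\xi)\le\pi(\Gamma)+\lambda W-\lambda\sum_jw_j(\kappa_j)_-=2D-\beta-\lambda\sum_jw_j(\kappa_j)_- .
\]
Hence $\lambda\sum_jw_j(\kappa_j)_-\le2D$. Adding $\lambda W\le2D$ and multiplying by two gives $\sum_js_j\le8D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unused}]
Suppose that all $m$ colors are in $S$. By Lemma~\ref{lem:total}, some $j$ has $s_j\le8D/m=\lambda/8$. Put $v=w_jg_j$. Then $\pi([0,v])\le\lambda/8$ and $\ip{\xi}{v}_-\le1/16$.

Write $L=L'+[\lambda v,v]$, and let $K_1=K\cap(K-v)$. If $z\in K_1$, then $z+[\lambda v,v]\subseteq K$ by convexity. So $z+\rho T+[\lambda v,v]\subseteq L'+[\lambda v,v]$. Comparing support functions gives $z+\rho T\subseteq L'$. Thus $K_1\subseteq L'\ominus\rho T$.

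Up to a null set, each point of $K\setminus K_1$ has the form $z-\tau v$ with $\tau\in[0,1]$, $z\in\partial K$ and $\ip{n_z}{v}>0$. The Jacobian of this parametrization is $\ip{n_z}{v}$. Therefore
\[
\frac{I_\xi(K\setminus K_1)}{I_\xi(K)}\le\pi([0,v])\int_0^1e^{-\tau\ip{\xi}{v}}\,d\tau\le\frac\lambda8\,e^{1/16}\le\frac\lambda7 .
\]
Lemma~\ref{lem:stable} with $M=K$, together with \eqref{eq:small}, gives
\[
H(L'\ominus\rho T,p)\ge H(K_1,p)\ge H(K,p)+\ln(1-\lambda/7)-\lambda/4\ge H(K,p)-\lambda/2 .
\]
Deleting $j$ saves at least $\lambda$ in price. So it increases $\Phi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fresh}]
Take $j\notin S$, which exists by Lemma~\ref{lem:unused}. Let $g$ be a value of $G_j$, and put $\kappa=\ip{\xi}{g}$. By \eqref{eq:div}, $\pi([0,g])\ge\kappa_+$. We claim that
\begin{equation}\label{eq:fresh}
\pi([0,g])\le20\lambda(1+\kappa_-).
\end{equation}
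Suppose not. Put $w=20\lambda/\pi([0,g])$ and $v=wg$. Then $w(1+\kappa_-)<1$ and $w\kappa_+\le20\lambda\le1$. Hence $w<1$, and $k=\ip{\xi}{v}$ lies in $[-1,1]$. Sweeping the facets of $K$ that face $v$ shows that, for $\sigma\ge0$,
\[
I_\xi(K+[0,\sigma v])=I_\xi(K)\Big(1+20\lambda\int_0^\sigma e^{\tau k}\,d\tau\Big).
\]
Let $M=K+[0,v]$ and $K_2=K+[\lambda v,v]=\lambda v+K+[0,(1-\lambda)v]$. Both $K$ and $K_2$ lie in $M$. We have $\int_0^1e^\tau d\tau<7/4$ and $\int_0^{1-\lambda}e^{-\tau}d\tau\ge3/5$, so
\[
I_\xi(M)\le(1+35\lambda)I_\xi(K),\qquad I_\xi(K_2)\ge e^{-\lambda}(1+12\lambda)I_\xi(K)\ge e^{5\lambda}I_\xi(K).
\]
Lemma~\ref{lem:stable} with $a=35\lambda$ gives $H(K_2,p)\ge H(K,p)+5\lambda-\lambda/4$. Now add color $j$ with vector $g$ and weight $w$. The new Minkowski difference contains $K_2$, and the price rises by less than $2\lambda$. This increases $\Phi$, a contradiction. So \eqref{eq:fresh} holds.

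If $\kappa>0$, then \eqref{eq:fresh} gives $\kappa\le20\lambda\le1$. By \eqref{eq:cloud} and Lemma~\ref{lem:optimum}, $\E\ip{\xi}{G_j}=\ip{\xi}{\bar u}\ge-1$. These two facts imply $\E\ip{\xi}{G_j}_-\le2$. Using \eqref{eq:cloud} once more, and then \eqref{eq:fresh},
\[
\pi(T)\le\E\,\pi([0,G_j])\le20\lambda\big(1+\E\ip{\xi}{G_j}_-\big)\le60\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
If $T=\{0\}$, there is nothing to prove. Otherwise take a maximizer of $\Phi$. By Lemmas~\ref{lem:optimum}, \ref{lem:total} and~\ref{lem:fresh},
\[
\rho=\frac{D}{\pi(T)}\ge\frac{D}{60\lambda},\qquad 0\le\frac\beta\rho\le120\lambda\le\frac{C_0D}m .
\]
For $j\in S$, let $x_j$ be a point of $X_j$ of which $g_j$ is a nonnegative multiple. For each other color choose a fixed point of its class.

Suppose that $\ip{x_j}{y}\ge0$ for all $j$. Then $\ip{z}{y}\ge-\delta\|y\|_1$ for all $z\in L$. Since $\beta\bar u+\rho T\subseteq L$, minimizing $\ip{\cdot}{y}$ over the left side gives
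\[
\beta\,\E\ip{u}{y}-\rho\,\E\ip{u}{y}_-\ge-\delta\|y\|_1 .
\]
Consequently
\[
\E\ip{u}{y}_-\le\frac{C_0D}m\big(\E\ip{u}{y}\big)_++\frac{60\lambda\delta}{D}\|y\|_1 .
\]
The $x_j$ come from finite sets that do not depend on $\delta$. So one rainbow choice occurs for a sequence $\delta\to0$, and it satisfies the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Write $r=r(d,m)$ and $s=(1-\eps/2)r$. Since $m\ge ed$ and $d\ge2$, we have $r^2\ge1-e^{-2/d}\ge1/d$.

Let $\omega_d=\vol(B)$. The density of $U_1$ is $(\omega_{d-1}/\omega_d)(1-x^2)^{(d-1)/2}$, and $\omega_{d-1}/\omega_d\ge\sqrt{d/(2\pi)}\ge\sqrt d/3$. By Bernoulli's inequality,
\[
1-s^2\ge1-(1-\eps/2)r^2\ge(1-r^2)^{1-\eps/2}.
\]
So on $[t,s]$, an interval of length $\eps r/2$, the density is at least $f=\frac{\sqrt d}3(d/m)^{1-\eps/2}$. It follows that
\[
\Pr[U_1\ge t]\ge\frac{f\eps r}2\qquad\text{and}\qquad\frac{\E(U_1-t)_+}{t}\ge\frac{f\eps^2r}{8}.
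\]
Both quantities are at least $\frac{\eps^2}{24}(d/m)^{1-\eps/2}$, which exceeds $3C_0d/m$ by \eqref{eq:range}.

For $\|\theta\|=1/t$, the second quantity equals $\E(\ip{U}{\theta}-1)_+$. Partition $B$ into finitely many cells of diameter at most $\eta$, and let $V$ be the conditional expectation of $U$ given its cell. Then $V\in B$ and $\E V=0$. Replacing $U$ by $V$ changes the expectation by at most $\eta/t$. For small $\eta$ the strict inequality therefore survives for all $\|\theta\|=1/t$. It extends to longer $\theta$ because $(cx-1)_+$ is nondecreasing in $c\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raddiam}]
Let $V$ be as in Lemma~\ref{lem:cap}. Both applications of Theorem~\ref{thm:selection} below have $D\le3d$, and \eqref{eq:range} gives $m\ge3C_0d$.

For the radius, take $X_j=\{(-q,1):q\in Q_j\}$ and $u=(-V,1)$. The hypothesis of Theorem~\ref{thm:selection} holds because $B\subseteq\conv Q_j$. Let $q_1,\dots,q_m$ be the selected points, and suppose that $\ip{q_j}{\theta}\le1$ for all $j$. The query $y=(\theta,1)$ has $\E\ip{u}{y}=1$, so $\E(\ip{V}{\theta}-1)_+\le3C_0d/m$. By Lemma~\ref{lem:cap}, $\|\theta\|<1/t$. By polarity, $tB\subseteq\conv\{0,q_1,\dots,q_m\}$. The origin is interior to this polytope, so it is not a vertex and can be omitted.

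For the diameter, we first pass to halfspaces. Let $K_j$ be the intersection of the $j$th family, and let $\eta>0$. Each boundary point of $K_j+\eta B$ lies outside some member of the family, and hence outside a closed halfspace containing that member. By compactness, finitely many such halfspaces exclude the whole boundary. Their intersection is a polytope $P_j$ with
\begin{equation}\label{eq:halfspaces}
K_j\subseteq P_j\subseteq K_j+\eta B .
\end{equation}
Its diameter is at most $\Delta=1+2\eta$.

Let $X_j\subseteq\R^{2d+1}$ consist of $(0,0,1)$ and, for each of these halfspaces $\{\ip{a}{\theta}\le b\}$, of the vectors $(-a,0,b)$ and $(0,-a,b)$. Let $u=(-V,V,\Delta)$. For each value of $V$, the affine function $\Delta-\ip{V}{\theta-\theta'}$ is nonnegative on $P_j\times P_j$. By Farkas' lemma, each value of $u$ is a nonnegative combination of points of $X_j$.

Apply Theorem~\ref{thm:selection}. For each color take a member contained in the halfspace that produced $x_j$, or any member if $x_j=(0,0,1)$. If $\theta$ and $\theta'$ lie in all chosen members, then $y=(\theta,\theta',1)$ satisfies all selected inequalities. Since $\E\ip{u}{y}=\Delta$, we obtain
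\[
\E\big(\ip{V}{(\theta-\theta')/\Delta}-1\big)_+\le3C_0d/m .
\]
Lemma~\ref{lem:cap} gives $\|\theta-\theta'\|<\Delta/t$. Finally let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facet}]
Call the body $P$. If some halfspace is redundant, delete it. Otherwise the halfspaces define distinct facets. Move the centroid of $P$ to the origin. The cones over the facets have disjoint interiors, so one of the halfspaces, say $\{\ip{q}{\theta}\le1\}$, has a cone of volume at most $\vol(P)/m$.

Let $P'$ be the body obtained by deleting this halfspace, and put
\[
f(s)=\frac{\vol_{d-1}(P'\cap\{\ip{q}{\theta}=s\})}{\|q\|\vol(P)} .
\]
This function is log-concave by the Brunn--Minkowski inequality, and $\vol(P')/\vol(P)=1+\int_1^\infty f$. The formula for the volume of a cone gives $f(1)\le d/m\le e^{-2}$. By (F2), $\int_0^1f\ge1/e$, so $f(s_0)\ge1/e$ for some $s_0\in[0,1)$. For $s\ge1$, log-concavity yields
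\[
f(s)\le f(1)\big(f(1)/f(s_0)\big)^{(s-1)/(1-s_0)}\le f(1)e^{-(s-1)} .
\]
Hence $\int_1^\infty f\le d/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Let $n$ be the outer normal of the halfspace. The maximum of $\ip{n}{\cdot}$ over $W_\alpha(P)$ is attained at the centroid of the cap $P\cap\{\ip{n}{z}\ge s\}$ of relative volume $\alpha$. If this centroid were outside the halfspace, then by (F2) at least a $1/e$ fraction of the cap would be outside too. This proves the first claim.

For the second claim fix a unit vector $v$. Let $c(z)$ be the $v$-coordinate of the midpoint of the chord of $P$ through $z$ parallel to $v$. For $\tau\in[0,2]$, the map $z\mapsto z-\tau c(z)v$ preserves volume and sends $P$ bijectively onto a convex body $P_\tau$. The body $P_1$ is the Steiner symmetral of $P$, and $P_2$ is its mirror image. The set $W_\alpha(P_\tau)$ is the image of the fixed compact convex set
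\[
\big\{\E[\psi(Z)\,(Z,c(Z))]:\ 0\le\psi\le1/\alpha,\ \E\psi(Z)=1\big\}
\]
under $(z,h)\mapsto z-\tau hv$. By (F4), its volume is convex in $\tau$. The values at $\tau=0$ and $\tau=2$ agree, so Steiner symmetrization does not increase $\vol(W_\alpha(P))$.

The support function of $W_\alpha(P)$ is $n\mapsto\min_s\big(s+\alpha^{-1}\E(\ip{n}{Z}-s)_+\big)$, which depends continuously on the convex body $P$. A suitable sequence of Steiner symmetrizations converges to a ball of the same volume as $P$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Fix $\eta>0$ and a cube $\Omega$. As in \eqref{eq:halfspaces}, replace each family by finitely many halfspaces, each containing a member, whose intersection $P_j$ has volume at most $1+\eta$. For a choice $S$ of at most one halfspace per color, let $P_S$ be its intersection with $\Omega$. We claim that some $S$ has $\vol(P_S)\le(1+\eta)t^{-d}$.

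This is clear if some $P_S$ has volume zero. Otherwise put $\lambda=d/m$, and choose $S$ to minimize $\ln\vol(P_S)+\lambda|S|$. Since $1+\lambda<e^\lambda$, Lemma~\ref{lem:facet} shows that some color $j$ is unused. By minimality, each halfspace of that color misses at most a fraction $1-e^{-\lambda}<\lambda$ of $P_S$. With $\alpha=e\lambda$, Lemma~\ref{lem:trim} gives $W_\alpha(P_S)\subseteq P_j$.

By Lemma~\ref{lem:cap}, $\Pr[U_1\ge t]>\alpha$. So the centered ball $W_\alpha(B)$ has radius at least $t$. The second part of Lemma~\ref{lem:trim} now gives
\[
t^d\vol(P_S)\le\vol(W_\alpha(P_S))\le\vol(P_j)\le1+\eta ,
\]
which proves the claim.

Replace each halfspace of $S$ by a member contained in it, and choose any member for each unused color. Let $\Omega$ increase to $\R^d$ while $\eta\to0$. There are finitely many rainbow choices of members, so one of them occurs infinitely often. Its intersection has volume at most $t^{-d}$.
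\end{proof}

\end{document}
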